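\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\operatorname{Spin}}

\title[CHERN HSC AND THE AXIOM OF HOLOMORPHIC PLANES]{Constant Chern holomorphic sectional curvature and the axiom of holomorphic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C29}
\keywords{Chern connection, holomorphic sectional curvature, holonomy, Brody curve, affine quadric}

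\begin{document}
\begin{abstract}
We classify, in every dimension, the compact Hermitian manifolds of constant Chern holomorphic sectional curvature that have a totally geodesic holomorphic curve in each tangent direction. Apart from complex space forms, they are the compact quotients of products of a complex Lie group with copies of the seven-dimensional affine quadric. Thus, in this class, the constant holomorphic sectional curvature conjecture holds exactly up to dimension six, and the quadric used by Qin and Tian accounts for all counterexamples. The classification also covers every metric of nonpositive holomorphic sectional curvature on a compact manifold with Brody curves in a dense set of directions. Without any assumption on curves, we prove that a compact Chern--Ricci flat fourfold with vanishing holomorphic sectional curvature is Chern flat.
\end{abstract}
\maketitle

\section{Introduction}
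Denote by $\nabla$, $T$ and $R$ the Chern connection of a connected Hermitian manifold $(M^n,g)$, its torsion and its curvature. A nonzero vector $X$ of type $(1,0)$ has holomorphic sectional curvature
\[
H(X)=R_{X\bar XX\bar X}/|X|^4 .
\]
A long-standing conjecture predicted that a compact Hermitian manifold with $H\equiv c$ is a complex space form when $c\ne0$ and is Chern flat when $c=0$. In the flat case it is covered by a complex Lie group, by Boothby's theorem \cite{boothby}. The conjecture holds for $n=2$ \cite{balasgauduchon,apostolov}, for $n=3$ \cite{qintian,chenzheng}, and for $c<0$ \cite{qintianample}. It also holds in several special classes, among them locally conformally K\"ahler manifolds \cite{chenchennie,huangwan} and, by the work of Guan--Guo \cite{guanguo} that prompted this paper, two-step solvmanifolds with invariant Hermitian structure.

For $c=0$ the conjecture is false. Qin--Tian \cite{qintian} found nonflat, balanced, Chern--Ricci flat metrics with $H\equiv0$ on the Kobayashi--Yoshino quotients \cite{kobayashiyoshino} of the affine quadric
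\[
Q=\{z\in\bC^8: z_1^2+\dots+z_8^2=1\}.
\]
Products with tori give counterexamples for all $n\ge7$. This leaves two questions. What should replace Boothby's list? And is seven the least dimension of a counterexample?

We answer both for metrics that have the second classical property of space forms. Say that $g$ satisfies the \emph{axiom of holomorphic planes} if every nonzero $(1,0)$-vector is tangent to a germ of holomorphic curve that is totally geodesic for $\nabla$. For K\"ahler metrics with $n\ge2$ this is equivalent to the constancy of $H$ \cite{yanomogi}. For Hermitian metrics, the axiom and the equation $H\equiv c$ together amount to
\begin{equation}
\label{eq:star}
R(X,\bar X)X=c\,|X|^2X\qquad\text{for all }X\in T^{1,0}M;
\end{equation}
see Lemma~\ref{lem:axiom}. Complex space forms and Chern flat manifolds satisfy \eqref{eq:star}. So does the $\Spin(7,1)$-invariant metric $g_Q$ on $Q$, described in Section~\ref{sec:quadric}. No other building block exists.

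\begin{theorem}
\label{thm:main}
Let $(M^n,g)$ be a compact Hermitian manifold with $H\equiv c$ that satisfies the axiom of holomorphic planes. If $c\ne0$, then $g$ is K\"ahler. If $c=0$, then the universal cover is holomorphically isometric to
\begin{equation}
\label{eq:product}
G\times(Q,r_1g_Q)\times\dots\times(Q,r_kg_Q),\qquad k\ge0,\quad r_a>0,
\end{equation}
where $G$ is a simply connected unimodular complex Lie group, possibly trivial, with a left-invariant Hermitian metric. In particular, when $c=0$ the metric is balanced, Chern--Ricci flat and locally homogeneous, and it is Chern flat if $n\le6$.
\end{theorem}

No homogeneity, balancedness or K\"ahler background is assumed. The assertion for $c\ne0$ follows at once from a Bianchi identity; the content of the theorem is the case $c=0$.

On some complex manifolds the axiom is automatic. Recall that a \emph{Brody curve} in a compact complex manifold is a nonconstant holomorphic map from $\bC$ with bounded derivative. This notion does not depend on the metric. Manifolds without Brody curves have ample canonical bundle \cite{qintianample}. The next result concerns the opposite extreme, and needs only an inequality for $H$.

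\begin{theorem}
\label{thm:brody}
Let $M$ be a compact complex manifold such that the tangent lines of Brody curves are dense in $\mathbb P(T^{1,0}M)$. Then every Hermitian metric on $M$ with $H\le0$ has $H\equiv0$, and its universal cover is of the form \eqref{eq:product}.
\end{theorem}

The first dimension left open in \cite{qintian,chenzheng} is four. There we can dispense with the axiom when the first Chern--Ricci form vanishes, as it does in the examples of Qin--Tian.

\begin{theorem}
\label{thm:four}
A compact Hermitian fourfold with $H\equiv0$ and nonpositive first Chern--Ricci form is Chern flat.
\end{theorem}

We do not settle the unrestricted conjecture for $c>0$, $n\ge4$, or for $c=0$, $n=4,5,6$.

When $H\equiv0$, the curvature has two remaining components, called $A$ and $B$ in Section~\ref{sec:four}. Tang \cite{tang} proved that a compact manifold with $B=0$, that is, with vanishing real bisectional curvature, is Chern flat. Theorem~\ref{thm:main} solves the complementary case $A=0$. For $n=3$ this case is one step of the proof of Chen--Zheng \cite{chenzheng}, whose integral method is also the model for Theorem~\ref{thm:four}. The list \eqref{eq:product} is a Hermitian counterpart of the Cartan--Schouten theorem, in which Lie groups and $S^7$ are the building blocks for flat metric connections with skew torsion \cite{cartanschouten,wolf}.

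The proof of Theorem~\ref{thm:main} has three steps. For $c=0$ the Chern geodesic flow is a holomorphic action of $\bC$. A theorem on Toeplitz operators of finite rank shows that its Jacobian is a trigonometric polynomial on almost every tangent space, and from this we deduce that $g$ is balanced. Next, the universal cover splits according to the Chern holonomy. Finally, Kac's classification of skew prolongations shows that a nonflat factor has orthogonal holonomy. Its torsion is then a vector cross product, and Hurwitz's theorem produces the number seven.

\section{Preliminaries}
Put $V=T^{1,0}M$. The Hermitian product $\langle\,,\rangle$ is linear in its first argument, $R_{X\bar YZ\bar W}=\langle R(X,\bar Y)Z,W\rangle$, and repeated indices are summed. Write
\[
T_X=T(X,\cdot),\qquad \tau(X)=\tr T_X,\qquad \Delta=g^{i\bar j}\partial_i\partial_{\bar j}.
\]
The metric is balanced when $\tau=0$. In holomorphic coordinates, $\nabla_{\partial_i}\partial_k=\Gamma_{ik}^\ell\partial_\ell$ with $\Gamma_{ik}^\ell=g^{\ell\bar q}\partial_ig_{k\bar q}$, and
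\begin{equation}
\label{eq:coordinates}
T_{ik}^\ell=\Gamma_{ik}^\ell-\Gamma_{ki}^\ell,\qquad
R(\partial_i,\partial_{\bar j})\partial_k=-(\partial_{\bar j}\Gamma_{ik}^\ell)\,\partial_\ell.
\end{equation}
In a unitary frame, with commas for covariant derivatives, the Bianchi identities read
\begin{align}
T_{ik,\bar j}^\ell&=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},\label{eq:B1}\\
R_{i\bar jk\bar\ell,p}-R_{p\bar jk\bar\ell,i}&=T_{ip}^rR_{r\bar jk\bar\ell},\label{eq:B2}\\
\sum_{\rm cyclic}(\nabla_XT)(Y,Z)&=\sum_{\rm cyclic}T(X,T(Y,Z));\label{eq:B3}
\end{align}
see \cite[\S2]{chenzheng}. The first two Chern--Ricci tensors are $\rho_{i\bar j}=R_{i\bar jk\bar k}$ and $\rho^{(2)}_{i\bar j}=R_{k\bar ki\bar j}$. If $M$ is compact and $Z$ is a $(1,0)$-field, then
\begin{equation}
\label{eq:stokes}
\int_M\bigl(Z^k{}_{,k}+\tau(Z)\bigr)=0.
\end{equation}

\begin{lemma}
\label{lem:bochner}
If $\rho^{(2)}=0$, then a holomorphic tensor field $\Psi$ whose norm attains its maximum is $\nabla$-parallel.
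\end{lemma}
\begin{proof}
The Bochner formula is $\Delta|\Psi|^2=|\nabla\Psi|^2$. Apply the strong maximum principle.
\end{proof}

\begin{lemma}
\label{lem:axiom}
Condition \eqref{eq:star} holds if and only if $H\equiv c$ and the axiom of holomorphic planes is satisfied. For $c\ne0$ it implies that $g$ is K\"ahler. For $c=0$ it is equivalent to each of the following:
\begin{enumerate}
\item $R_{i\bar jk\bar\ell}$ is skew in $i,k$ and skew in $j,\ell$;
\item the torsion-free connection $D=\nabla-\frac12T$ on $V$ is holomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
By polarization, \eqref{eq:star} is equivalent to $R(X,\bar Y)X=c\langle X,Y\rangle X$. By conjugation it is equivalent to
\[
R_{i\bar jk\bar\ell}+R_{i\bar\ell k\bar j}=c(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}).
\]
Symmetrizing \eqref{eq:B2} in $j,\ell$ now gives $c\langle T(X,Z),Y\rangle\langle W,Y\rangle=0$ for all $X,Y,Z,W$. So $T=0$ if $c\ne0$. For $c=0$ we obtain (1), which is equivalent to (2) by \eqref{eq:coordinates}.

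Thus \eqref{eq:star} implies the axiom: use the complex lines of a space form if $c\ne0$, and the complex geodesics of $D$ if $c=0$. Conversely, if $\nabla$ preserves the tangent bundle of a holomorphic curve tangent to $X$, then $R(X,\bar X)X$ is a multiple of $X$. The factor is $H(X)|X|^2$.
\end{proof}

Suppose that \eqref{eq:star} holds with $c=0$, and let $K$ be the curvature of $D$. It is a holomorphic tensor, and it is determined by the operators $K_v=K(v,\cdot)v$ because $D$ is torsion-free. Since $\nabla$ has no curvature of type $(2,0)$,
\[
K(x,y)=-\tfrac12(\nabla_xT)_y+\tfrac12(\nabla_yT)_x-\tfrac12T_{T(x,y)}+\tfrac14[T_x,T_y],
\]
and hence
\begin{equation}
\label{eq:jacobi}
K_v=\tfrac12(\nabla_vT)_v+\tfrac14T_v^2.
\end{equation}
A complex geodesic $\gamma$ of $D$ satisfies $\nabla_{\dot\gamma}\dot\gamma=0$, so $|\dot\gamma|$ is constant. If $g$ is complete, the geodesic flow is therefore a holomorphic action $\varphi_t$ of $\bC$ on the total space of $V$, and it preserves lengths. We write $\exp v$ for the base point of $\varphi_1v$.

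We use two results from other fields. The first extends a theorem of Luecking \cite{luecking}.

\begin{theorem}[Alexandrov--Rozenblum \cite{alexandrovrozenblum}]
\label{thm:toeplitz}
Let $\nu$ be a compactly supported distribution on $\bC^n$. If the matrix $\bigl(\nu(\lambda^\alpha\bar\lambda^\beta)\bigr)$, indexed by all multi-indices $\alpha,\beta$, has finite rank, then $\nu$ has finite support.
\end{theorem}

For a complex Lie algebra $\fg\subset\mathfrak{gl}(W)$, the \emph{skew prolongation} is
\[
\fg^{[1]}=\{\alpha\in\Lambda^2W^*\otimes W:\ \alpha(x,\cdot)\in\fg\text{ for all }x\in W\}.
\]
The following is part of Kac's classification of transitive irreducible Lie superalgebras with a consistent grading of depth one. It is tabulated in the present language in \cite{galaev}.

\begin{theorem}[Kac {\cite[Theorem 4]{kac}}]
\label{thm:kac}
Let $\fg\subset\mathfrak{sl}(W)$ be irreducible, with $\fg^{[1]}\ne0$. Then one of the following holds:
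\begin{enumerate}
\item $\fg=\mathfrak{sl}(U)\oplus\mathfrak{sl}(U')$ and $W=U\otimes U'$, where $\dim U'=1$ is allowed;
\item $\fg=\mathfrak{sl}(U)$ and $W=S^2U$ or $W=\Lambda^2U$;
\item $\fg=\mathfrak{so}(W)$;
\item $\fg$ is simple, $W$ is its adjoint module, and $\dim\fg^{[1]}=1$.
\end{enumerate}
\end{theorem}

A \emph{trigonometric polynomial} on a complex vector space is a finite sum $\sum c_je^{\lambda_j-\bar\lambda_j}$ with $c_j\ne0$ and distinct complex linear forms $\lambda_j$, its \emph{frequencies}.

\begin{lemma}
\label{lem:trig}
Let $F=\sum_af_a\bar h_a$ be a finite sum, where $f_a,h_a$ are entire functions of exponential type on $\bC^n$. If $|F(v)|^2(1+|v|)^{-2n-1}$ is integrable, then $F$ is a trigonometric polynomial.
\end{lemma}
\begin{proof}
As a function on $\bR^{2n}$, $F$ is tempered and extends to an entire function of exponential type on $\bC^{2n}$. Take a Schwartz function $\chi$ with $\chi(0)=1$ and compactly supported Fourier transform. For $0<\varepsilon\le1$, the functions $F(v)\chi(\varepsilon v)$ lie in $L^2$ and have uniformly bounded exponential type. By the Paley--Wiener theorem their Fourier transforms are supported in a fixed ball. Letting $\varepsilon\to0$, we can write
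\[
F(v)=\nu\bigl(e^{\lambda\cdot v-\bar\lambda\cdot\bar v}\bigr)
\]
for a compactly supported distribution $\nu$ in the variable $\lambda$. The matrix
\[
\nu(\lambda^\alpha\bar\lambda^\beta)=(-1)^{|\beta|}\sum_a\partial^\alpha f_a(0)\,\overline{\partial^\beta h_a(0)}
\]
has finite rank. By Theorem~\ref{thm:toeplitz}, $F=\sum_jP_j(v,\bar v)e^{\lambda_j-\bar\lambda_j}$ with finitely many polynomials $P_j$. Let $d$ be their largest degree. By the Riemann--Lebesgue lemma, the average of $|F|^2$ over $r\le|v|\le2r$ is asymptotic to a positive multiple of $r^{2d}$. Integrability forces $d=0$.
\end{proof}

\section{The quadric}
\label{sec:quadric}
The compact quotients in this section are due to Kobayashi--Yoshino \cite{kobayashiyoshino}, and the discovery that they carry nonflat metrics with $H\equiv0$ is due to Qin--Tian \cite{qintian}. We give a description that makes \eqref{eq:star} evident.

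Identify $\bR^8$ with the octonions. There is an orthogonal symmetric decomposition
\[
\Lambda^2\bR^8=\mathfrak{so}(8)=\fk\oplus\fm,
\]
where $\fm$ consists of the left multiplications $L_e$ by imaginary octonions and $\fk=[\fm,\fm]=\mathfrak{spin}(7)$. The real form $\fk\oplus i\fm$ of $\mathfrak{so}(8,\bC)$ generates a closed subgroup $L\cong\Spin(7,1)$ of $\operatorname{SO}(8,\bC)$. It preserves the Hermitian form $|\xi_\fk|^2-|\xi_\fm|^2$ on $\Lambda^2\bC^8$, which is a multiple of the Hermitian extension of its Killing form. For $z\in Q$ and $v\in T_z^{1,0}Q\subset\bC^8$, put
\begin{equation}
\label{eq:gQ}
|v|_{g_Q}^2=|(z\wedge v)_\fk|^2-|(z\wedge v)_\fm|^2 .
\end{equation}

\begin{proposition}
\label{prop:quadric}
Formula \eqref{eq:gQ} defines a homogeneous Hermitian metric on the simply connected manifold $Q$. It has compact quotients, satisfies \eqref{eq:star} with $c=0$, and is not Chern flat.
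\end{proposition}
\begin{proof}
The quadric retracts onto $S^7$, on which $\Spin(7)$ is transitive. So each point of $Q$ can be moved by $L$ to a point $\cosh s+ie\sinh s=\exp(isL_e)1$, with $e$ a unit imaginary octonion. Hence $L$ is transitive. At $z=1$ we have $|(1\wedge v)_\fm|^2=\frac14|v|^2$, so \eqref{eq:gQ} equals $\frac12|v|^2$. Thus $g_Q$ is positive definite and the stabilizers are compact. A torsion-free cocompact lattice of $L$, which exists by \cite{borel}, gives a compact quotient.

Let $D^0$ be the holomorphic Levi-Civita connection of $\sum dz_j^2$ on $Q$. Along its geodesics $\ddot z$ is proportional to $z$, so $z\wedge\dot z$ and $|\dot z|_{g_Q}$ are constant. In coordinates this says that
\[
\bigl(\partial_ig_{k\bar q}-(\Gamma^0)_{ik}^\ell g_{\ell\bar q}\bigr)v^iv^k\bar v^q=0\qquad\text{for all }v.
\]
Therefore $D=D^0$, and Lemma~\ref{lem:axiom} gives \eqref{eq:star}.

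If $R=0$, then $T$ is holomorphic by \eqref{eq:B1}. Being $L$-invariant, it is $\operatorname{SO}(8,\bC)$-invariant. The stabilizer $\operatorname{SO}(7,\bC)$ has no invariant $3$-tensor, so $T=0$. Then \eqref{eq:jacobi} gives $K=0$, whereas $D^0$ has constant curvature one.
\end{proof}

\section{Balancedness}
In this section and the next two, $M$ is compact and satisfies \eqref{eq:star} with $c=0$.

Fix $p\in M$ and a unitary basis of $V_p$. For $v\in V_p$, extend the basis to a $D$-parallel frame $e_1,\dots,e_n$ along $\gamma(t)=\exp(tv)$, $t\in\bC$. Let $G(v)$ be the matrix with entries $G_{ji}=\langle e_i,e_j\rangle$ at $t=1$, and put
\[
F(v)=\det G(v).
\]
This is a smooth positive function on the total space of $V$, independent of the basis. Along $\gamma$ we have, by \eqref{eq:jacobi},
\begin{equation}
\label{eq:frame}
\nabla_{\bar t}\,e_i=0,\qquad\nabla_te_i=\tfrac12T_{\dot\gamma}e_i,\qquad\nabla_t^2e_i=K_{\dot\gamma}e_i.
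\end{equation}
It follows that
\begin{equation}
\label{eq:cocycle}
\partial_t\log F(tv)=\tfrac12\tau(\varphi_tv),\qquad F((1+t)v)=F(v)\,F(t\varphi_1v).
\end{equation}

\begin{lemma}
\label{lem:gram}
There are entire matrix functions $C,S$ of exponential type on $V_p$ such that
\begin{equation}
\label{eq:gram}
G(v)=\bigl(C+\tfrac12T_vS\bigr)^*\bigl(C+\tfrac12T_vS\bigr)-S^*R(v,\bar v)S.
\end{equation}
In particular, $g$ is real analytic. If $K=0$, then $C=S=I$.
\end{lemma}
\begin{proof}
Fix $v$, write $G=G(tv)$, and let $\mathsf K(t)$ be the matrix of $K_{\dot\gamma}$ in the frame $e_i$. It is entire in $(t,v)$, and \eqref{eq:frame} gives $\partial_t^2G=G\mathsf K$. Let $C(t),S(t)$ be the holomorphic solutions of $Y''=Y\mathsf K$ with $C(0)=S'(0)=I$ and $C'(0)=S(0)=0$. Both
\[
\Phi=\begin{pmatrix}C&C'\\S&S'\end{pmatrix}\quad\text{and}\quad
\cG=\begin{pmatrix}G&\partial_tG\\\partial_{\bar t}G&\partial_t\partial_{\bar t}G\end{pmatrix}
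\quad\text{solve}\quad
\partial_tY=Y\begin{pmatrix}0&\mathsf K\\I&0\end{pmatrix}.
\]
So $(\Phi^*)^{-1}\cG\Phi^{-1}$ is killed by $\partial_t$. It is also Hermitian, hence constant, and $\cG=\Phi^*\cG(0)\Phi$. At $t=0$,
\[
G=I,\qquad\partial_tG=\tfrac12T_v,\qquad\partial_t\partial_{\bar t}G=\tfrac14T_v^*T_v-R(v,\bar v).
\]
Setting $t=1$ gives \eqref{eq:gram}, with $C,S$ entire in $v$. Since the $e_i$ form a holomorphic frame near $p$, the metric is real analytic.

A row of $C$ or $S$ consists of the values $\alpha(e_i)$ of a covector field $\alpha$ along $\gamma$ with $D_t^2\alpha=\alpha\circ K_{\dot\gamma}$. By compactness, $D_t-\nabla_t=O(|v|)$ and $K_{\dot\gamma}=O(|v|^2)$ in the norm of $g$. Gronwall's inequality on $[0,1]$ bounds both $|e_i|$ and $|\alpha|+(1+|v|)^{-1}|D_t\alpha|$ by $e^{a(1+|v|)}$, for a constant $a$. Thus $C,S$ have exponential type.
\end{proof}

\begin{lemma}
\label{lem:potential}
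For almost every $p$, the restriction $F|_{V_p}$ is a trigonometric polynomial. There is a positive real analytic function $f$ on $M$ with
\begin{equation}
\label{eq:f}
f(\exp v)=f(p)F(v)\qquad(p\in M,\ v\in V_p).
\end{equation}
\end{lemma}
\begin{proof}
The natural volume form $\mu$ on $V$ has density $\det(g_{i\bar j})^2$ in coordinates $(z,v)$. The flow is generated by $v^i\partial_{z^i}-\Gamma_{ik}^\ell v^iv^k\partial_{v^\ell}$, whose divergence with respect to $\mu$ is
\[
(2\Gamma_{ik}^k-\Gamma_{ik}^k-\Gamma_{ki}^k)v^i=\tau(v).
\]
By \eqref{eq:cocycle}, $\varphi_1^*\mu=F^2\mu$. As $\varphi_1$ preserves lengths,
\[
\int_VF(v)^2(1+|v|)^{-2n-1}\mu=\int_V(1+|v|)^{-2n-1}\mu<\infty.
\]
By Lemma~\ref{lem:gram}, each $F|_{V_p}$ is a finite sum of the kind considered in Lemma~\ref{lem:trig}. Fubini's theorem and that lemma prove the first assertion.

For such $p$, the mean value of $F|_{V_p}$ is positive; call it $1/f(p)$. If $v\in V_p$ avoids the kernels of the nonzero frequencies, this is also the mean value of $t\mapsto F(tv)$ on $\bC$. Taking mean values in the second identity of \eqref{eq:cocycle} proves \eqref{eq:f} for almost every $v\in V$. So, for almost every $p$, the function $f$ agrees almost everywhere on a normal neighborhood of $p$ with the real analytic function $f(p)F\circ\exp_p^{-1}$. These neighborhoods can be taken of uniform size, and then they cover $M$. After a change on a null set, $f$ is real analytic and positive, and \eqref{eq:f} holds everywhere.
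\end{proof}

\begin{lemma}
\label{lem:affine}
On the universal cover, $f=\sum_jc_je^{\phi_j-\bar\phi_j}$ for finitely many holomorphic functions $\phi_j$ with $Dd\phi_j=0$. The forms $d\phi_j$ descend to a finite cover of $M$.
\end{lemma}
\begin{proof}
Choose $p$ such that $f\circ\exp_p=\sum c_je^{\lambda_j-\bar\lambda_j}$ is a trigonometric polynomial. As $f$ is real, the set of frequencies is stable under $\lambda\mapsto-\lambda$. Near $p$, put $\phi_j=\lambda_j\circ\exp_p^{-1}$.

Choose $v_0\in V_p$ at which the $\lambda_j$ take distinct values. For $v$ near $v_0$ in the total space of $V$, the germs $h_j(t)=e^{\phi_j(\exp tv)}$ at $t=0$ have nonzero Wronskian, so they are linearly independent. Inversion permutes them. For almost every such $v$, Lemma~\ref{lem:potential} shows that $f(\exp tv)$ is a trigonometric polynomial in $t$. Polarizing, we obtain an identity of finite sums
\[
\sum_jc_jh_j(t)\,\overline{h_j(s)^{-1}}=\sum_kc_k'e^{\mu_kt-\bar\mu_k\bar s}.
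\]
By linear independence, each $h_j$ is a linear combination of the functions $e^{\mu_kt}$. Hence $h_j$ and $1/h_j$ both extend to entire functions of exponential type, and so $\log h_j$ is affine in $t$. Thus $(Dd\phi_j)(v,v)=0$ for almost every $v$ near $v_0$, and $Dd\phi_j=0$ near $p$.

On a simply connected manifold, local parallel sections of an analytic connection extend globally. So the $d\phi_j$ extend to $D$-parallel, hence closed, forms on the universal cover. The formula for $f$ persists by analyticity. At any point $q$, the forms $d\phi_j$ are the frequencies of $f\circ\exp_q$. Therefore the deck transformations permute them.
\end{proof}

\begin{proposition}
\label{prop:balanced}
We have $\tau=0$ and $\rho=\rho^{(2)}=0$.
\end{proposition}
\begin{proof}
Put $u=\log f$. Equations \eqref{eq:cocycle} and \eqref{eq:f} give $\tau=2\partial u$. By \eqref{eq:B1} and Lemma~\ref{lem:axiom}(1),
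\begin{equation}
\label{eq:dbarT}
T_{ik,\bar j}^\ell=-2R_{i\bar jk\bar\ell},\qquad
\rho^{(2)}_{i\bar j}=\rho_{i\bar j}=-\tfrac12\tau_{i,\bar j}=-u_{i\bar j}.
\end{equation}
It suffices to show that $u$ is constant. Pass to the finite cover of Lemma~\ref{lem:affine}, and let $E\subset V$ be the common kernel of the $d\phi_j$. It is a $D$-parallel holomorphic subbundle. A basis of the span of the $d\phi_j$ is dual to a global $D$-parallel frame of $V/E$. Let $G_0$ be the Gram matrix of this frame for the quotient metric, and let $\beta$ be the second fundamental form of $E$ for $\nabla$. The Gauss--Codazzi equation gives
\[
-\Delta\log\det G_0=\tr_{E^\perp}\rho^{(2)}+|\beta|^2.
\]
The form $\partial\bar\partial u$ is a combination of the $d\phi_j\wedge d\bar\phi_k$, so it vanishes on $E$. By \eqref{eq:dbarT}, $\tr_{E^\perp}\rho^{(2)}=-\Delta u$. Hence
\[
\Delta(u-\log\det G_0)=|\beta|^2 .
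\]
By the maximum principle, $u-\log\det G_0$ is constant and $\beta=0$.

Thus $\nabla$ also preserves $E$, and \eqref{eq:frame} passes to $V/E$. There $K$ acts as zero. So along every complex geodesic $\partial_t^2G_0=0$, and by conjugation $\partial_{\bar t}^2G_0=0$. This makes $G_0$ a bounded polynomial in $t,\bar t$. Therefore $G_0$ is constant, and so is $u$.
\end{proof}

\section{The holonomy splitting}
A splitting of the holonomy of a connection with torsion need not split the manifold. In our situation it does. We first record an algebraic fact.

\begin{lemma}
\label{lem:symplectic}
If $\fg\subset\mathfrak{gl}(W)$ is irreducible and preserves a nonzero $2$-form $\sigma$, then $\fg^{[1]}=0$.
\end{lemma}
\begin{proof}
The form $\sigma$ is nondegenerate. For $\alpha\in\fg^{[1]}$, the tensor $\sigma(\alpha(x,y),z)$ is skew in $x,y$ and symmetric in $y,z$, so it vanishes.
\end{proof}

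\begin{proposition}
\label{prop:split}
The universal cover of $M$ is a Hermitian product $G\times N_1\times\dots\times N_k$. Here $G$ is a unimodular complex Lie group with a left-invariant metric, and each $N_a$ is nonflat with irreducible Chern holonomy. A subgroup of finite index in $\pi_1(M)$ acts factor by factor.
\end{proposition}
\begin{proof}
On the universal cover, decompose $V=V_0\oplus V_1\oplus\dots\oplus V_k$ into orthogonal $\nabla$-parallel subbundles, where the holonomy algebra $\fh$ is trivial on $V_0$ and is irreducible and nontrivial on the other summands. The component $R_{x\bar yz\bar w}$ vanishes if $z,w$ lie in different summands or in $V_0$. By Lemma~\ref{lem:axiom}(1), it vanishes unless all four vectors lie in the same $V_a$ with $a\ge1$. Write $R=\sum_aR^a$ accordingly.

By the Ambrose--Singer theorem, $\fh=\bigoplus_a\fh_a$, where $\fh_a$ acts only on $V_a$. For every $y$, the map $(x,z)\mapsto R^a(x,\bar y)z$ lies in the skew prolongation of $\fh_a\otimes\bC$, which is therefore nonzero. The modules $V_a$ are pairwise inequivalent, so the decomposition is unique up to order. After passing to a finite cover, we may assume that it descends to $M$.

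For $a\ge1$, let $T^a$ be the component of $T$ in $\Lambda^2V_a^*\otimes V_a$. By \eqref{eq:dbarT}, the tensor $T^0=T-\sum_{a\ge1}T^a$ is holomorphic. By Proposition~\ref{prop:balanced} and Lemma~\ref{lem:bochner} it is parallel, hence $\fh$-invariant. A component of $T^0$ in which some $V_a$ with $a\ge1$ occurs exactly once must vanish. The components $\Lambda^2V_a\to V_0$ vanish by Lemma~\ref{lem:symplectic}. By Schur's lemma, the remaining mixed components have the form
\[
T(z,x)=\ell_a(z)x,\qquad z\in V_0,\ x\in V_a,
\]
with $\ell_a$ parallel. Then \eqref{eq:B2} gives $\nabla_zR^a=-\ell_a(z)R^a$. Together with its conjugate, this gives $z(|R^a|^2)=-2\ell_a(z)|R^a|^2$. At a maximum point of $|R^a|$ we find $\ell_a=0$.

So the torsion respects the decomposition. The Levi-Civita connection differs from $\nabla$ by a linear expression in $T$, and hence preserves the underlying real distributions. De Rham's theorem gives a Riemannian product, which is holomorphic because the $V_a$ are holomorphic subbundles. The factor tangent to $V_0$ is flat with parallel torsion. A parallel unitary frame on it consists of complete holomorphic vector fields with constant structure coefficients. This factor is therefore a complex Lie group with a left-invariant metric, and it is unimodular because $\tau=0$.
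\end{proof}

\section{The irreducible case}
Let $N$ be one of the factors $N_a$, and let $m$ be its dimension. Now $V,T,R,K$ refer to $N$. The manifold $N$ is complete, simply connected and real analytic. It satisfies \eqref{eq:star} with $c=0$ and has $\rho=\rho^{(2)}=0$. Its group of holomorphic isometries is cocompact. By Lemma~\ref{lem:bochner}, every holomorphic tensor invariant under this group is parallel. In particular, $\nabla K=0$.

\begin{lemma}
\label{lem:K-nonzero}
We have $K\ne0$.
\end{lemma}
\begin{proof}
Suppose $K=0$. Since $D$ is complete, $\exp_p$ identifies $(N,D)$ with the affine space $\bC^m$. By \eqref{eq:gram}, the coefficients of $g$ are polynomials in $v,\bar v$. The group $\mathcal I$ of holomorphic isometries preserves $D$, so it is a real algebraic subgroup of the affine group.

Write $\mathcal I=\mathcal I_0\ltimes\mathcal U$, with $\mathcal I_0$ reductive and $\mathcal U$ unipotent. A reductive group of affine maps fixes a point, by complete reducibility. Thus $\mathcal I_0$ is a closed subgroup of a unitary group, and $\mathcal U$ still acts cocompactly. Being unipotent, $\mathcal U$ preserves a nonzero constant $(1,0)$-form. The norm of this form attains its maximum, so the form is $\nabla$-parallel by Lemma~\ref{lem:bochner}. This is impossible, as the holonomy is irreducible and nontrivial.
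\end{proof}

\begin{lemma}
\label{lem:orthogonal}
The complexified holonomy algebra $\fg$ of $N$ is $\mathfrak{so}(V,b)$ for a parallel nondegenerate symmetric bilinear form $b$.
\end{lemma}
\begin{proof}
Since $\rho=0$, we have $\fg\subset\mathfrak{sl}(V)$, and Theorem~\ref{thm:kac} applies. In case (4), $R_{x\bar yz\bar w}=\ell(\bar y)\alpha(x,z,\bar w)$ at each point, for some $\ell$ and $\alpha$. Skewness in $y,w$ then gives $R=0$, which is excluded.

The connected complex group with Lie algebra $\fg$ fixes the nonzero tensor $K\in(V^*)^{\otimes3}\otimes V$. So the only scalars it can contain are $\pm1$. In case (1), this gives $\dim U,\dim U'\le2$. The module $\bC^2$ is excluded by Lemma~\ref{lem:symplectic}, and $\bC^2\otimes\bC^2$ gives $\fg=\mathfrak{so}(4,\bC)$. In case (2), it gives $\dim U\in\{2,4\}$. The modules $S^2\bC^2$ and $\Lambda^2\bC^4$ give $\mathfrak{so}(3,\bC)$ and $\mathfrak{so}(6,\bC)$. For $V=S^2\bC^4$, the tensor $K$ would be a nonzero $\operatorname{SL}(4,\bC)$-map $V^{\otimes3}\to V$, so the Young diagram $(3,1,1,1)$ would occur in $V^{\otimes3}$. By Pieri's rule, only diagrams with at most three rows occur there.
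\end{proof}

Scale $b$ so that it agrees with the Hermitian product on a parallel real form $V_\bR$ of $V$. This determines $b$ up to a constant of modulus one. We call a tensor \emph{real} if its components in orthonormal frames of $V_\bR$ are real. In such a frame $R_{i\bar jk\bar\ell}$ is skew in each of the pairs $(k,\ell)$, $(i,k)$ and $(j,\ell)$. It is therefore a $4$-form $\psi$ on $V$. This form is real, because $\overline{R_{i\bar jk\bar\ell}}=R_{j\bar i\ell\bar k}$. Since $R\not\equiv0$, we have $m\ge4$.

\begin{lemma}
\label{lem:seven}
We have $m=7$ and $(\nabla_vT)_v=0$ for all $v$. For a suitable choice of $b$ there is a constant $\kappa>0$ such that $T/(2\sqrt\kappa)$ is the complexification of a vector cross product on $V_\bR$.
\end{lemma}
\begin{proof}
Use $b$ to regard $T$ as a $3$-tensor. By \eqref{eq:dbarT}, each $\nabla_{\bar y}T$ is alternating. So the difference between $T$ and its alternating part is holomorphic. As a section of $\Lambda^2V^*\otimes V$ it does not depend on the scale of $b$, and it is therefore invariant under holomorphic isometries. Hence it is parallel. For $m\ge4$, $\mathfrak{so}(m,\bC)$ has no invariant $3$-tensor. Thus $T$ is alternating.

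The operators $K_v$ are given by an invariant tensor, and $K_vv=0$. Hence
\[
K_vy=-\kappa\bigl(b(v,v)y-b(v,y)v\bigr)
\]
for a constant $\kappa$, which is nonzero by Lemma~\ref{lem:K-nonzero}. Choose the phase of $b$ so that $\kappa>0$. In \eqref{eq:jacobi}, the operators $K_v$ and $T_v^2$ are $b$-symmetric, while $(\nabla_vT)_v$ is $b$-skew. Therefore
\[
(\nabla_vT)_v=0,\qquad T_v^2=4K_v.
\]
For $x\times y=T(x,y)/(2\sqrt\kappa)$, the tensor $\phi(x,y,z)=b(x\times y,z)$ is alternating, and
\[
b(x\times y,x\times y)=b(x,x)b(y,y)-b(x,y)^2 .
\]
So the product $xy=-b(x,y)+x\times y$ makes $\bC\oplus V$ a composition algebra. Since $m\ge4$, Hurwitz's theorem \cite{jacobson} shows that it is the complex octonion algebra, and $m=7$.

It remains to prove that $\phi$ is real. We use the following standard facts about the octonionic $3$-form \cite[\S2]{bryant}. It has an open $\operatorname{GL}(V)$-orbit, and it determines $b$ equivariantly, up to finitely many choices. Moreover $\mathfrak{so}(V)\cdot\phi=\{\iota_x{*\phi}:x\in V\}$, and contraction with $*\phi$ is injective on $\Lambda^2V$.

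As $b$ is parallel, all covariant derivatives $\nabla_{\bar y}\phi$ lie in $\mathfrak{so}(V)\cdot\phi$. By \eqref{eq:dbarT}, at each point there is a linear map $P$ with $\iota_y\psi=\iota_{Py}{*\phi}$ for all $y$. Contracting again with $y$ gives $y\wedge Py=0$. So $P$ is a scalar, and $\psi$ is a multiple of $*\phi$. On the dense open set where $\psi\ne0$, it follows that $\phi=\zeta\phi_0$ with $\phi_0$ real and $\zeta\in\bC$. The $b$-norm of $\phi$ is $7=\zeta^2|\phi_0|^2$, so $\zeta$ is real. By continuity, $\phi$ is real everywhere.
\end{proof}

\begin{proposition}
\label{prop:unique}
The factor $N$ is holomorphically isometric to $(Q,rg_Q)$ for some $r>0$.
\end{proposition}
\begin{proof}
Rescale the metric so that $\kappa=1$. By Lemma~\ref{lem:seven}, $(\nabla_xT)(y,z)$ is alternating in $x,y,z$. So \eqref{eq:B3} gives
\[
(\nabla_xT)(y,z)=\tfrac13\sum_{\rm cyclic}T(x,T(y,z)).
\]
Since $T$ is real and $V_\bR$ is parallel, conjugation gives $\nabla_{\bar x}T=\nabla_xT$ for $x\in V_\bR$. By \eqref{eq:dbarT} and induction, the components of $T$, $R$ and all their covariant derivatives in an orthonormal frame of $V_\bR$ are universal polynomials in the components of $T$.

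Any two cross products on Euclidean $\bR^7$ are isometric. Hence, for two factors $N,N'$ with $\kappa=1$, possibly coming from different compact manifolds, there is a unitary map between tangent spaces that matches $T$, $R$ and all their covariant derivatives. Both Chern connections are analytic and complete, and both manifolds are simply connected. So this map is the differential of a connection-preserving diffeomorphism $N\to N'$ \cite[Ch.~VI, \S7]{kobayashinomizu}. That diffeomorphism is a holomorphic isometry, because the metrics and complex structures are parallel.

Finally, apply Proposition~\ref{prop:split} and Lemma~\ref{lem:seven} to a compact quotient of $Q$. As $Q$ is nonflat of dimension seven, it consists of a single irreducible factor. So we may take $N'$ to be a rescaled $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:axiom} gives \eqref{eq:star} and settles the case $c\ne0$. For $c=0$, Propositions~\ref{prop:balanced}, \ref{prop:split} and \ref{prop:unique} give all the assertions.
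\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brody}]
Let $\gamma$ be a Brody curve. Where $\dot\gamma\ne0$, the Gauss equation reads
\[
\partial_t\partial_{\bar t}\log|\dot\gamma|^2=-H(\dot\gamma)|\dot\gamma|^2+\frac{|(\nabla_t\dot\gamma)^\perp|^2}{|\dot\gamma|^2}\ge0.
\]
So $\log|\dot\gamma|^2$ is subharmonic and bounded above on $\bC$, hence constant. Then the tangential and normal parts of $\nabla_t\dot\gamma$ both vanish. Since also $\nabla_{\bar t}\dot\gamma=0$, we get $R(X,\bar X)X=0$ for $X=\dot\gamma$. By density, \eqref{eq:star} holds with $c=0$. Lemma~\ref{lem:axiom} and Theorem~\ref{thm:main} finish the proof.
\end{proof}

Conversely, every compact quotient of a product \eqref{eq:product} satisfies \eqref{eq:star} with $c=0$, and its complex geodesics are Brody curves in all directions. So both theorems are exact classifications.

\section{Dimension four}
\label{sec:four}
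We no longer assume \eqref{eq:star}. If $H\equiv0$, the part of $R_{i\bar jk\bar\ell}$ symmetric in both $(i,k)$ and $(j,\ell)$ vanishes. Thus
\[
R=A+A^*+B,\qquad A^*_{i\bar jk\bar\ell}=\overline{A_{j\bar i\ell\bar k}},
\]
where $A$ is skew in $(i,k)$ and symmetric in $(j,\ell)$, and $B$ is skew in both pairs. Condition \eqref{eq:star} says that $A=0$. In general,
\begin{equation}
\label{eq:AB}
T_{ik,\bar j}^\ell=-2(A+B)_{i\bar jk\bar\ell},\qquad
R_{k\bar\ell i\bar j}=(B-A-A^*)_{i\bar jk\bar\ell}.
\end{equation}
Split the $(1,0)$-derivative of $T$ orthogonally as $T_{mk,i}^\ell=\Lambda_{imk}^\ell+\Sigma_{imk}^\ell$, with $\Lambda$ the part alternating in $i,m,k$. By \eqref{eq:B3},
\begin{equation}
\label{eq:Lambda}
3\Lambda_{imk}^\ell=T_{ip}^\ell T_{mk}^p+T_{mp}^\ell T_{ki}^p+T_{kp}^\ell T_{im}^p.
\end{equation}
For a tensor $S$ of the same type as $R$ on a compact manifold, put
\[
\cE(S)=\operatorname{Re}\int_MS_{\ell\bar ji\bar p}\,T_{pk}^\ell\overline{T_{ik}^j},\qquad
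\cF(S)=\operatorname{Re}\int_MS_{m\bar ik\bar p}\,T_{ip}^\ell\overline{T_{mk}^\ell}.
\]
Then $\cE(A^*)=\cE(A)$ and $\cF(A)=\cF(A^*)=0$. Below, $\|\cdot\|$ is the $L^2$ norm, with summation over all ordered indices.

\begin{lemma}
\label{lem:integrals}
Let $M^n$ be compact, with $H\equiv0$ and $\rho\le0$. Then $\tau=0$, all four Ricci contractions of $R$ vanish, and
\begin{align}
\|\Sigma\|^2+\|\Lambda\|^2&=4\|A\|^2+4\|B\|^2,\label{eq:I1}\\
\tfrac12\|\Sigma\|^2-\|\Lambda\|^2&=\cE(B)-2\cE(A)-\cF(B),\label{eq:I2}\\
2\|A\|^2-2\|B\|^2&=\cE(B)+2\cE(A),\label{eq:I3}\\
3\|\Lambda\|^2&=2\cF(B)+4\cE(A)-4\cE(B).\label{eq:I4}
\end{align}
\end{lemma}
\begin{proof}
The first two assertions are observed in \cite{qintian} when $\rho=0$. Since $H\equiv0$, we have $R_{k\bar ii\bar k}=-\tr\rho$, so $\tau_{i,\bar i}=-2\tr\rho$ by \eqref{eq:B1}. Then \eqref{eq:stokes} gives $\|\tau\|^2=2\int_M\tr\rho\le0$. Hence $\tau=0$ and $\rho=0$. The trace of \eqref{eq:B1} gives $R_{k\bar ji\bar k}=0$, conjugation gives $R_{i\bar kk\bar j}=0$, and $H\equiv0$ gives $\rho^{(2)}=0$. Contracting \eqref{eq:B1} and \eqref{eq:B3}, we obtain
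\begin{equation}
\label{eq:div}
T_{ik,\bar i}^\ell=0,\qquad T_{ik,\ell}^\ell=0.
\end{equation}
We may now integrate by parts without torsion terms, and use
\[
[\nabla_m,\nabla_{\bar j}]T_{ik}^\ell
=R_{m\bar jp\bar\ell}T_{ik}^p-R_{m\bar ji\bar p}T_{pk}^\ell-R_{m\bar jk\bar p}T_{ip}^\ell.
\]
The trace over $m=j$ vanishes. So the $(1,0)$- and $(0,1)$-derivatives of $T$ have the same norm, which is \eqref{eq:I1}. By \eqref{eq:div},
\begin{align*}
\tfrac12\|\Sigma\|^2-\|\Lambda\|^2
&=\int_MT_{ik,m}^\ell\overline{T_{mk,i}^\ell}
=\int_M\bigl([\nabla_m,\nabla_{\bar i}]T_{ik}^\ell\bigr)\overline{T_{mk}^\ell}\\
&=\int_M\bigl(R_{m\bar ip\bar\ell}T_{ik}^p-R_{m\bar ik\bar p}T_{ip}^\ell\bigr)\overline{T_{mk}^\ell}.
\end{align*}
By \eqref{eq:AB} this equals $\cE(B-A-A^*)-\cF(B)$, proving \eqref{eq:I2}. Similarly,
\[
4\|A\|^2-4\|B\|^2=\int_MT_{ik,\bar j}^\ell\overline{T_{ik,\bar\ell}^j}
=-\int_M\bigl([\nabla_\ell,\nabla_{\bar j}]T_{ik}^\ell\bigr)\overline{T_{ik}^j}=2\cE(R),
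\]
which is \eqref{eq:I3}. Finally, \eqref{eq:Lambda} and \eqref{eq:div} give
\[
3\|\Lambda\|^2=-3\int_M\Lambda_{imk,\bar i}^\ell\overline{T_{mk}^\ell}
=-\int_M\bigl(T_{ip}^\ell T_{mk,\bar i}^p+2T_{mp,\bar i}^\ell T_{ki}^p\bigr)\overline{T_{mk}^\ell}.
\]
Substituting \eqref{eq:AB} yields $2\cF(B)-4\cE(B-A)$, which is \eqref{eq:I4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Write $B_{ik}^{j\ell}=B_{i\bar jk\bar\ell}$ and $\bar T_\ell^{ik}=\overline{T_{ik}^\ell}$. By Lemma~\ref{lem:integrals}, $B$ and $T$ are trace-free. In dimension four, alternation over five indices gives zero. Hence
\[
\sum_\pi\operatorname{sgn}(\pi)\,B_{ab}^{\pi(a)\pi(b)}\,T_{cd}^{\pi(c)}\,\bar T_e^{\pi(d)\pi(e)}=0,
\]
where $\pi$ runs over the permutations of the letters $a,b,c,d,e$. Only twenty terms contain no trace of a single factor. The four with $\pi(c)=e$ each equal $B_{ab}^{cd}T_{cd}^e\bar T_e^{ab}$. The sixteen with $\pi(c)\in\{a,b\}$ each equal $B_{ab}^{ec}T_{cd}^a\bar T_e^{bd}$. Therefore
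\[
\cF(B)=-4\cE(B).
\]
Add \eqref{eq:I2}, \eqref{eq:I3} and \eqref{eq:I4} with weights $7$, $1$ and $3$. The right-hand side is $-4\cE(B)-\cF(B)=0$, so
\[
\tfrac72\|\Sigma\|^2+2\|\Lambda\|^2+2\|A\|^2-2\|B\|^2=0.
\]
Eliminating $\|B\|^2$ by \eqref{eq:I1} gives
\[
3\|\Sigma\|^2+\tfrac32\|\Lambda\|^2+4\|A\|^2=0.
\]
Thus $\Sigma$, $\Lambda$ and $A$ vanish. Then $B=0$ by \eqref{eq:I1}, and $R=0$.
\end{proof}

Locally, $H\equiv0$ does not imply \eqref{eq:star}. For the metric
\[
(1-|w|^2)^2|dz|^2+(1+|z|^2)^2|dw|^2,\qquad |w|<1,
\]
the only nonzero curvature components are $R_{2\bar21\bar1}=-R_{1\bar12\bar2}=2$. We do not know whether the implication holds on compact manifolds. If it does, then \eqref{eq:product} describes all compact Hermitian manifolds with $H\equiv0$.

\end{document}
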